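# Hopf-cyclic cohomology with partial traces classifies index pairings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maszczyk proposed a pairing between periodic cyclic homology and super Lie–Rinehart homology with coefficients in traces on a power of an ideal. He asked for a Hopf-cyclic generalization containing the index pairing. We construct one for Hopf superalgebras and for bialgebroids over a supercommutative base. We prove that it is complete: its classes correspond bijectively to the natural pairings of K-theory with partial traces. For everywhere defined traces this gives a universal property of ordinary Hopf-cyclic cohomology. We compute the new groups for Lie–Rinehart superalgebras and for discrete groups. We also show that the original construction omits a boundary term, and determine exactly when it is valid.

## 1. Introduction

### 1.1 Previous results

Let a Lie–Rinehart superalgebra $(L,R)$ act on an algebra $B$, preserving an ideal $J$, and put $A=\{a\in B: La\subset J\}$. A chain $z=\sum\tau\otimes X_1\wedge\dots\wedge X_p$ whose coefficients $\tau$ are traces defines a cochain
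$$\varphi_z(a_0,\dots,a_p)=\sum\sum_{\pi\in\Sigma_p}\operatorname{sgn}(\pi)\,\tau\big(a_0X_{\pi1}(a_1)\cdots X_{\pi p}(a_p)\big).\tag{1}$$
Connes [C1] introduced these cochains for invariant traces on $B$. Maszczyk [M] observed that (1) makes sense on $A$ when the $\tau$ are only functionals on $J^p/[B,J^p]$. His main theorem asserts that (1) induces a pairing
$$H_p\big(L,R;(J^p/[B,J^p])^*\big)\otimes_k S\big(HC_{p+2}(A/k)\big)\to k.\tag{2}$$
This includes the index formula for summable Fredholm modules. At the end of [M] he asks for a modified (super, extended) Hopf-cyclic theory that generalizes (2) and retains the index formula.

For everywhere defined traces, the Hopf-cyclic characteristic map is due to Connes and Moscovici [CM]. It has been extended to coefficients and cup products [HKRS, KR, NS, Ka] and to Hopf algebroids [Ha]. The ordinary Hopf-cyclic cohomology of enveloping algebras is computed in [CM, KP].

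Crainic [Cr] treats invariant traces on powers of an ideal. He uses an equivariant linear splitting and obtains classes on the quotient algebra. Kaygun and Sütlü [KS] obtain the index cocycles of theta-summable Fredholm modules from an asymptotic characteristic map for Banach algebras.

To my knowledge, neither the theory requested in [M] nor a classification of index pairings was known. The classification appears to be new even for everywhere defined traces.

### 1.2 Setting

Let $k$ be a supercommutative $\mathbb Q$-algebra and $R$ a supercommutative $k$-algebra. All modules are $\mathbb Z/2$-graded. We suppress the Koszul signs of this *internal* grading, and write $\otimes=\otimes_R$.

Let $\mathcal H$ be a left bialgebroid over $R$ with equal source and target maps. Thus $\mathcal H$ is a $k$-algebra containing $R$, and a coalgebra $(\Delta,\varepsilon)$ in left $R$-modules with $1$ group-like. The rules
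$$h(x\otimes y)=h_{(1)}x\otimes h_{(2)}y,\qquad h\cdot r=\varepsilon(hr)$$
make left $\mathcal H$-modules a monoidal category with unit $R$. Examples are Hopf superalgebras, where $R=k$, and enveloping algebras $U(L,R)$. Put $\mathcal H^+=\ker\varepsilon$, so that $\mathcal H=R\oplus\mathcal H^+$ as left $R$-modules.

A *coefficient module* is a right $\mathcal H$-module $M$ such that $\mathsf T=M\otimes_{\mathcal H}-$ is equipped with natural isomorphisms $\sigma_{X,Y}:\mathsf T(X\otimes Y)\to\mathsf T(Y\otimes X)$ satisfying
$$\sigma_{X,R}=\sigma_{R,X}=\mathrm{id},\qquad \sigma_{X\otimes Y,Z}=\sigma_{Y,Z\otimes X}\,\sigma_{X,Y\otimes Z}.\tag{3}$$
This is a symmetric 2-trace in the sense of [HKS]. There are two main examples.

* $M$ is a stable anti-Yetter–Drinfeld module over a Hopf superalgebra, with $\sigma(m\otimes x\otimes y)=m_{(0)}\otimes y\otimes m_{(-1)}x$.
* $\mathcal H$ is cocommutative, $M$ is any right module, and $\sigma$ is the flip. We always use this choice for enveloping algebras and group algebras.

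A *pair* $(B,J)$ is a unital $\mathcal H$-module algebra with an $\mathcal H$-stable ideal. Morphisms of pairs are even $\mathcal H$-linear multiplicative maps preserving the ideals. They need not be unital. Put $J^0=B$ and
$$A(B,J)=\{a\in B:\mathcal H^+a\subset J\},\qquad T_n(B,J)=\mathsf T(J^n)\Big/\sum_{i+j=n}[J^i,J^j].$$
Here $[J^i,J^j]$ is the image of $\mathsf T(J^i\otimes J^j)$ under $\mathsf T(\mu)-\mathsf T(\mu)\sigma$, where $\mu$ is multiplication.

A *partial trace* is a functional on $T_n(B,J)$. We let pairings take values in $T_n$ itself, which treats all partial traces at once. The weaker trace condition used in [M] corresponds to $T_n'(B,J)=\mathsf T(J^n)/[B,J^n]$.

**Definition.** An *index pairing* of level $n\ge0$ and degree $i\in\{0,1\}$ is a family of additive maps
$$\eta:K_i\big(A(B,J)\big)\to T_n(B,J),$$
natural in the pair. Here $K_i$ is the algebraic K-theory of the internally even part. For $i=1$ we also require $\eta[1+\xi]=0$ whenever $\xi^2=0$.

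The last condition holds for every pairing that factors through periodic cyclic homology, because $HP_1(k[\xi]/\xi^2)=0$.

### 1.3 Results

**Theorem A (construction).** For each $n\ge0$ there is a cocyclic module $C_{(n)}$, depending only on $\mathcal H$, $M$ and $n$, whose cohomology groups have natural pairings
$$HC^q_{(n)}\otimes_kHC_q(A/k)\to T_n(B,J),\qquad HP^i_{(n)}\otimes_kHP_i(A/k)\to T_n(B,J),$$
where $A=A(B,J)$. The periodic pairing lifts to $T'_n(B,J)$. For $n=0$ these are ordinary Hopf-cyclic cohomology and its characteristic map.

**Theorem B (completeness).** For all $\mathcal H$, $M$, $n$ and $i$, composition with the Chern character is a bijection
$$HP^i_{(n)}\ \xrightarrow{\ \cong\ }\ \{\text{index pairings of level }n\text{ and degree }i\}.$$

Let $H_*(\mathcal H;M)$ be the bar homology defined in §2.2. It equals $\operatorname{Tor}_*^{\mathcal H}(M,R)$ in cases (b) and (c) below.

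**Theorem C (computation).**

(a) For $n\geq2$ there is an exact sequence
$$0\to HP^n_{(n)}\to HP^n_{(n-1)}\to H_n(\mathcal H;M)\to HP^{n-1}_{(n)}\to HP^{n-1}_{(n-1)}\to0.$$

(b) Let $\mathcal H=U(L,R)$ with $L$ projective over $R$. For $n\ge1$,
$$HP^i_{(n)}\cong\bigoplus_{p>n,\ p\equiv i\ (2)}H_p(L,R;M),$$
and the pairing is given by (1). For $n=0$ the sum runs over all $p\ge0$ with $p\equiv i$.

(c) Let $\mathcal H=k\Gamma$ be a group algebra over a field $k=R$. For $n\ge1$,
$$HP^0_{(n)}\cong M\mathcal H^+\oplus\bigoplus_{1\le q\le n,\ q\text{ odd}}H_q(\Gamma;M),\qquad HP^1_{(n)}\cong\bigoplus_{1\le q\le n,\ q\text{ even}}H_q(\Gamma;M).$$

The pairing (2) is the case $p=n$, which is absent from (b). In fact (2) is not well defined in general. Its exact range of validity is as follows.

**Theorem D (the critical degree).**

(a) Let $(L,R)$ be arbitrary, $p\ge1$, and let $A\to A(B,J)$ be a unital homomorphism. For a $p$-cycle $z$ with coefficients in $(J^p/[B,J^p])^*$, the cochain
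$$\beta_z(a_1,\dots,a_p)=\varphi_z(1,a_1,\dots,a_p)$$
on $A$ depends only on the homology class of $z$. The cochain $\varphi_z$ is cyclic if and only if $\beta_z=0$. Formula (1) defines the pairing (2) exactly on $\ker\beta$. The map $\beta$ can be nonzero.

(b) Let $L$ be projective, $1\le p\le n$, and $0\ne[z]\in H_p(L,R;M)$. No index pairing of level $n$ lifts the level $0$ pairing defined by $\varphi_z$.

The Fredholm index formula is recovered in §5. This answers the question in [M], and Theorem B shows that the answer cannot be enlarged by any further natural index pairing.

## 2. The construction

### 2.1 The cocyclic module

A *tower* is a sequence $X=(X^0\leftarrow X^1\leftarrow\cdots)$ of $\mathcal H$-modules. Towers form a monoidal category under Day convolution,
$$(X\otimes Y)^n=\operatorname*{colim}_{i+j\ge n}X^i\otimes Y^j,$$
with unit $(R\leftarrow0\leftarrow\cdots)$. If $X$ and $Y$ are the filtrations associated with weight gradings of the $R$-modules $X^0$ and $Y^0$, this colimit is simply the part of $X^0\otimes Y^0$ of weight at least $n$.

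Put $\mathsf T_n(X)=\mathsf T(X^n)$. Since $\mathsf T$ preserves colimits, $\mathsf T_n$ inherits isomorphisms $\sigma$ satisfying (3).

The tower $\mathbf H=(\mathcal H\supset\mathcal H^+\supset0)$ is a coalgebra, because $\Delta\mathcal H^+\subset\mathcal H^+\otimes\mathcal H+\mathcal H\otimes\mathcal H^+$. It comes from the grading in which $R$ has weight $0$ and $\mathcal H^+$ has weight $1$. Define
$$C^q_{(n)}=\mathsf T_n\big(\mathbf H^{\otimes(q+1)}\big).$$
Concretely, this is $M\otimes_{\mathcal H}-$ applied to the span of the tensors having at least $n$ factors in $\mathcal H^+$.

Number the factors $0,\dots,q$. Let $d_j$ apply $\Delta$ to factor $j$, and let $s_j$ apply $\varepsilon$ to factor $j+1$. Let $t$ move the first factor to the end using $\sigma$, and put $d_{q+1}=td_0$. A coalgebra and a symmetric 2-trace always give a cocyclic module in this way [HKS]. The tower maps give morphisms $C_{(n)}\to C_{(n-1)}$.

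For a pair, the tower $\mathbf B=(B\supset J\supset J^2\supset\cdots)$ is an algebra, and $T_n(B,J)$ is the cokernel of
$$\mathsf T_n(\mu)(1-\sigma):\mathsf T_n(\mathbf B\otimes\mathbf B)\to\mathsf T_n(\mathbf B).$$
The condition $a\in A(B,J)$ says exactly that $\hat a:h\mapsto ha$ is a map of towers $\mathbf H\to\mathbf B$. Moreover $\widehat{aa'}=\mu(\hat a\otimes\hat a')\Delta$ and $\hat1(h)=\varepsilon(h)1$. In particular $A=A(B,J)$ is a unital $k$-algebra. Set
$$\chi(c)(a_0,\dots,a_q)=\big[\mathsf T_n\big(\mu\circ(\hat a_0\otimes\dots\otimes\hat a_q)\big)c\big]\in T_n(B,J).$$
In elements, $c=m\otimes h_0\otimes\dots\otimes h_q$ is sent to $m\otimes h_0(a_0)\cdots h_q(a_q)$.

The formulas for $\widehat{aa'}$ and $\hat 1$ show that $\chi$ commutes with $d_0,\dots,d_q$ and with the $s_j$. Naturality of $\sigma$ and the definition of $T_n$ show that it commutes with $t$. Hence
$$\chi:C^\bullet_{(n)}\to\operatorname{Hom}_k\big(A^{\otimes_k(\bullet+1)},T_n(B,J)\big)$$
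is a morphism of cocyclic modules. This gives the two pairings of Theorem A. They are compatible with lowering $n$.

On tensors with $m$ factors we use the standard operators
$$\lambda=(-1)^{m-1}t,\qquad \nu=\sum_{j=0}^{m-1}\lambda^j,\qquad b'=\sum_{j=0}^{m-1}(-1)^jd_j,\qquad b=b'+\lambda d_0.$$
Let $\varepsilon_0$ apply $\varepsilon$ to factor $0$. For cochains on an algebra it inserts $1$ as the first argument. We have
$$\varepsilon_0b+b'\varepsilon_0=1-\lambda.\tag{4}$$
On normalized cochains, Connes' operator is $\mathsf B=\nu\varepsilon_0$.

### 2.2 Normalization and change of level

Put
$$N^q=\mathsf T\big(\mathcal H\otimes(\mathcal H^+)^{\otimes q}\big),\qquad W_q=\mathsf T\big((\mathcal H^+)^{\otimes q}\big).$$
The $R$-split exact sequences
$$0\to(\mathcal H^+)^{\otimes(q+1)}\to\mathcal H\otimes(\mathcal H^+)^{\otimes q}\xrightarrow{\varepsilon_0}(\mathcal H^+)^{\otimes q}\to0$$
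splice to the *bar resolution* of $R$. Define $H_q(\mathcal H;M)=H_q(N,\varepsilon_0)$. Since $\mathsf T$ is right exact,
$$W_q=N^q/\varepsilon_0N^{q+1},\qquad H_q(\mathcal H;M)=\ker(W_q\to N^{q-1}).$$

The normalized complex $N_{(n)}$ of $C_{(n)}$ is the image of the projector $(1-d_0s_0)\cdots(1-d_{q-1}s_{q-1})$. This projector is defined before applying $\mathsf T_n$. There its image is $\mathcal H\otimes(\mathcal H^+)^{\otimes q}$, with the weight filtration. Therefore
$$N^q_{(n)}=\begin{cases}N^q,&q\ge n,\\ W_n,&q=n-1,\\0,&q<n-1.\end{cases}$$

For $n\geq1$, let $I_n$ be the image of the morphism of mixed complexes $N_{(n)}\to N_{(n-1)}$.

**Lemma 1.** The kernel of $N_{(n)}\to I_n$ is $H_n(\mathcal H;M)$, placed in degree $n-1$. For $n\ge2$, inclusion induces $HP^*(I_n)\cong HP^*_{(n-1)}$. The quotient $N_{(0)}/I_1$ is $H_0(\mathcal H;M)$, placed in degree $0$.

*Proof.* The first and last assertions follow from the displayed formulas. For $n\ge2$, the quotient $N_{(n-1)}/I_n$ consists of $W_{n-1}$ in degree $n-2$ and a second copy of $W_{n-1}$, identified through $\varepsilon_0$, in degree $n-1$. Its differentials are $\mathsf B=\nu$ and, by (4), $b=1-\lambda$. This periodic complex is acyclic because $\mathbb Q\subset k$. ∎

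For every $n\ge1$ we obtain an exact sequence
$$0\to HP^n_{(n)}\to HP^n(I_n)\xrightarrow{\omega}H_n(\mathcal H;M)\to HP^{n-1}_{(n)}\to HP^{n-1}(I_n)\to0,\tag{5}$$
with connecting map
$$\omega(c_n+c_{n+2}+\cdots)=\nu\varepsilon_0c_n\in W_n.\tag{6}$$
This proves Theorem C(a).

To finish Theorem A, note that $T'_0=T_0$, and let $n\ge1$. The identity
$$[xy,z]=[x,yz]+[y,zx]\tag{7}$$
holds for our commutators by (3). It shows that $J^{n+1}\subset J^n$ induces a map $T_{n+1}\to T'_n$. Compose this map with $\chi$ at level $n+1$. On $W_{n+1}$ the composite factors through $N^n$, so it kills $H_{n+1}(\mathcal H;M)$. It therefore defines a morphism of mixed complexes
$$I_{n+1}\to\operatorname{Hom}_k\big(A^{\otimes_k(\bullet+1)},T'_n(B,J)\big).\tag{8}$$
Since $HP^*(I_{n+1})=HP^*_{(n)}$, this is the required lift. ∎

## 3. Proof of Theorem B

We evaluate index pairings on one universal example, and identify its commutator quotient with a quotient of the cyclic bicomplex. The idea of adjoining an involution that implements a differential is due to Connes [C2]. Lemma 3 is a coalgebra counterpart of the Connes–Cuntz description of cyclic cocycles by traces [CC].

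Fix $n$ and write $V_m=\mathsf T_n(\mathbf H^{\otimes m})$, so that $V_m=C_{(n)}^{m-1}$ for $m\ge1$. We use the following standard facts [C2, L].

* $HP^*_{(n)}$ is the homology of $P=\bigoplus_{m\ge1}(V_m\oplus V_m')$, where $V'_m$ is a second copy of $V_m$ and
$$\mathsf dv=bv+((1-\lambda)v)',\qquad\mathsf dv'=\nu v-(b'v)'.$$
* Every class of degree $i$ is represented by a cyclic cocycle $z\in V_m$ with $m\equiv i+1 \pmod 2$. This means $\lambda z=z$ and $bz=0$.
* Up to a nonzero rational factor depending only on $m$, its pairing with K-theory is
$$\eta_z[e]=\chi(z)(e,\dots,e),\qquad \eta_z[u]=\chi(z)(u^{-1}-1,u-1,\dots,u^{-1}-1,u-1).$$
Cochains are extended to matrices by the matrix trace.

These formulas are natural for nonunital morphisms. If $\xi^2=0$, then $\eta_z[1+\xi]=\pm\chi(z)(\xi,\dots,\xi)$, which vanishes by cyclicity because $m$ is even. So $\eta_z$ is an index pairing.

### 3.1 The universal example

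Let $E=\bigoplus_{m\ge0}\mathcal H^{\otimes m}$ be the tensor algebra, graded by length $|\cdot|$. The operator $b'$ is a derivation of degree one with square zero. Define $D=E\oplus EF$ by the relations
$$F^2=1,\qquad Fw=(-1)^{|w|}wF-b'w,$$
where $\mathcal H^+F=0$. To see that this algebra exists, form the Ore extension with the second relation. There $F^2$ is central, because $b'$ has degree one and square zero. Dividing by $F^2-1$ gives $E\oplus EF$.

All structure maps are $\mathcal H$-linear and preserve the weight filtration. Let $J_D$ be the part of positive weight. A word with at least $n$ letters from $\mathcal H^+$ lies in $J_D^n$. Hence $J_D^n$ is exactly the part of weight at least $n$, and
$$\mathsf T(J_D^n)=\bigoplus_{m\ge0}(V_m\oplus V_mF).$$

Let $\theta\in E$ be the word of length one given by $1\in\mathcal H$. Then $F\theta+\theta F=-\theta^2$. So $G=F+\theta$ is an involution in $A(D,J_D)$.

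The pair $(D,J_D)$ has a universal property. Suppose $f,g\in A(B,J)$ are internally even involutions and $\mathcal H^+f=0$. Then there is a unique unital morphism $D\to B$ with $F\mapsto f$ and $G\mapsto g$. Indeed, put $a=g-f$ and extend $\hat a$ multiplicatively to $E$. The required relation on generators follows by applying $h\in\mathcal H$ to $fa+af=-a^2$.

Give $D$ an auxiliary $\mathbb Z/2$-grading in which $F$ and all letters are odd. For the rest of §3, "even" and "odd" refer to this grading. The elements $F,G,\theta,\xi,f,g$ are internally even.

For a pair with such an auxiliary grading, define $\mathcal E(B)$ like $T_n(B,J)$, but using supercommutators. Omitting the ideals from the notation, we have
$$\mathcal E(D)^{\rm odd}=T_n(D)^{\rm odd},\qquad \mathcal E(D)^{\rm ev}=T_n(D^{\rm ev})/\operatorname{im}(1+\operatorname{Ad}F).\tag{9}$$
The first equality holds because odd supercommutators are commutators. For the second, give $D^{\rm ev}$ the ideal $J_D^{\rm ev}$. Since $F$ is odd and invertible, $(J_D^{\rm ev})^j=(J_D^j)^{\rm ev}$. The supercommutator of odd elements $aF$ and $Fa'$ is $aa'+Fa'aF$. Modulo commutators of even elements, this is $(1+\operatorname{Ad}F)(aa')$.

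Consider the classes
$$\kappa_0=\Big[\frac{1+G}2\Big]-\Big[\frac{1+F}2\Big]\in K_0(A(D)),\qquad\kappa_1=[FG]\in K_1(A(D^{\rm ev})).$$
The grading automorphism of $D$ sends $\kappa_0$ to $-\kappa_0$. The automorphism $\operatorname{Ad}F$ of $D^{\rm ev}$ sends $\kappa_1$ to $-\kappa_1$. For an index pairing $\eta$ of degree $i$, the value $\eta(\kappa_i)$ therefore lies in the corresponding $(-1)$-eigenspace. By (9), we may identify it with a homogeneous element $x_\eta\in\mathcal E(D)$ of parity $i+1$.

**Lemma 2.** The element $x_\eta$ determines $\eta$.

*Proof.* The corner embedding $B\to M_r(B)$ induces an injection on $T_n$, with left inverse the matrix trace. By naturality, $\eta$ is thus determined by its values on $1\times1$ idempotents or units, over all pairs.

For an idempotent $e$, the morphism $F\mapsto-1$, $G\mapsto2e-1$ sends $\kappa_0$ to $[e]$. For a unit $u$, map $D$ to $M_2(B)$ by
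$$F\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad G\mapsto\begin{pmatrix}0&u^{-1}\\u&0\end{pmatrix}.$$
The image of $D^{\rm ev}$ is diagonal. Taking the first diagonal entry gives a morphism $D^{\rm ev}\to B$ that sends $\kappa_1$ to $[u]$. ∎

### 3.2 The commutator quotient

**Lemma 3.** $\mathcal E(D)$ is the quotient of $\bigoplus_{m\ge0}(V_m\oplus V_mF)$ by the following relations, for $v\in V_m$:
$$\begin{aligned}
&\text{(R1)}&(1-\lambda)v&=0&&(m\ge1),\\
&\text{(R2)}&((1-\lambda)v)F+(-1)^mbv&=0&&(m\ge1),\\
&\text{(R3)}&(b'v)F-2(-1)^mv&=0&&(m\ge0).
\end{aligned}$$
If a cyclic cocycle $z\in V_m$ vanishes in $\mathcal E(D)$, then its class in $HP^*_{(n)}$ is zero.

*Proof.* By the graded form of (7), it suffices to take supercommutators whose first entry is a letter $h$ or $F$. Write $v=hw\in V_m$ symbolically, with all cyclic moves made by $\sigma$. The defining relations give
$$\begin{aligned}
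[h,w]&=(1-\lambda)v,&[h,wF]&=((1-\lambda)v)F+(-1)^m\lambda^2d_0v,\\
[F,v]&=-b'v,&[F,vF]&=2(-1)^mv-(b'v)F.
\end{aligned}$$
The first and fourth expressions give (R1) and (R3). The relation $b'v=0$ follows from (R3) applied to $b'v$. Modulo these relations, $\lambda^2d_0v=\lambda d_0v=(b-b')v=bv$. So the second expression gives (R2).

Define nonzero rational numbers by $c_1=c_2=1$ and $c_{m+2}=-\frac m2c_m$. Define an isomorphism $\rho:P\to\bigoplus_{m\ge1}(V_m\oplus V_mF)$ by
$$\rho(v)=c_mv,\qquad\rho(v')=(-1)^mc_{m+1}\,vF.$$
Then $\rho(\mathsf dv)$ is $(-1)^mc_{m+1}$ times the left side of (R2). Modulo (R1) we have $\nu v=mv$, so $\rho(\mathsf dv')$ is $(-1)^mc_{m+2}$ times the left side of (R3). For $m=0$, (R3) just kills $V_0$. Hence
$$\mathcal E(D)\cong V_0F\ \oplus\ P\big/\big(\mathsf dP+(1-\lambda)V\big),\qquad V=\bigoplus_{m\geq1}V_m.$$

Suppose the cyclic cocycle $z$ vanishes in this quotient. Write $z=\mathsf dy+v$ with $v\in(1-\lambda)V$. Then $\mathsf dv=0$, and the primed component of this equation is $(1-\lambda)v=0$. In characteristic zero, the kernel and image of $1-\lambda$ meet in $0$. Thus $v=0$ and $z=\mathsf dy$. ∎

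### 3.3 Injectivity

For a pair with an auxiliary grading and $v\in V_m$, define $v(a_1,\dots,a_m)\in\mathcal E(B)$ by the formula for $\chi$. The operator $t$ moves the last argument to the front, with the Koszul sign of the auxiliary grading. An element $f$ with $\mathcal H^+f=0$ can be moved across any comma. It can also be moved from the very end to the very beginning, again with the Koszul sign.

**Lemma 4.** Let $f,g\in A(B,J)$ be odd involutions with $\mathcal H^+f=0$. Put $a=g-f$, and let $\xi\in A(B,J)$ be even. For $v\in V_m$ with $m\ge1$,
$$(bv)(\xi,a,\dots,a)=v(\xi g-g\xi,a,\dots,a).$$
If $m$ is odd, the same identity holds in $T_n(B,J)$ for pairs without an auxiliary grading.

*Proof.* The first and last terms of $bv$ contribute $v(\xi a-a\xi,a,\dots,a)$. Here the sign of the last term is $(-1)^m(-1)^{m-1}=-1$.

Number the arguments of $v(\xi,a,\dots,a)$ from $0$ to $m-1$. Let $Y_j$ be the result of multiplying argument $j$ on the right by $f$. Since $a^2=-fa-af$, the remaining terms of $bv$ sum to
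$$\sum_{j=1}^{m-1}(-1)^{j+1}(Y_{j-1}+Y_j)=Y_0+(-1)^mY_{m-1}.$$
We have $Y_{m-1}=(-1)^{m-1}v(f\xi,a,\dots,a)$. So this sum is $v(\xi f-f\xi,a,\dots,a)$, which proves the identity.

Both auxiliary Koszul signs used were $(-1)^{m-1}$. They equal $1$ when $m$ is odd, which gives the last assertion. ∎

**Lemma 5.** For a cyclic cocycle $z\in V_m$, the element $x_{\eta_z}$ is a nonzero rational multiple of the class of $z$ in $\mathcal E(D)$.

*Proof.* The class of $z$ is $z(\theta,\dots,\theta)$.

Let $m$ be even. For $u=FG$ we have $u^{-1}-1=\theta F$ and $u-1=F\theta$. Hence
$$x_{\eta_z}=z(\theta F,F\theta,\dots,\theta F,F\theta)=z(\theta,\dots,\theta).$$

Let $m$ be odd. For matrix involutions $f,g$ over $A(D)$ with $\mathcal H^+f=0$, put
$$\Phi(g,f)=\chi(z)(g-f,\dots,g-f).$$
This is an analogue of the index of a pair of projections [ASS]. It is additive under direct sums.

Let $\xi$ be an off-diagonal matrix unit, and put $g_s=(1+s\xi)g(1-s\xi)$ for $s\in\mathbb Q$. Then $\Phi(g_s,f)$ is a polynomial in $s$. By cyclicity, its derivative is
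$$m\,\chi(z)(\xi g_s-g_s\xi,g_s-f,\dots,g_s-f).$$
This vanishes by Lemma 4, since $bz=0$. Thus $\Phi(g,f)$ is unchanged when $g$ alone is conjugated by rational elementary matrices. Such conjugations can interchange two diagonal entries, so
$$\Phi(G,F)+\Phi(F,-1)=\Phi(G\oplus F,F\oplus-1)=\Phi(F\oplus G,F\oplus-1)=\Phi(G,-1).$$
Since $\Phi(g,-1)=2^m\eta_z[(1+g)/2]$, we conclude that $z(\theta,\dots,\theta)=2^m\eta_z(\kappa_0)$. ∎

Lemmas 3 and 5 prove injectivity in Theorem B.

### 3.4 Surjectivity

Let $\eta$ be an index pairing of degree $i$, and put $x=x_\eta$. By Lemmas 2 and 5, it suffices to represent $x$ by a cyclic cocycle.

*Step 1: a normal form.* Represent $x$ by a finite sum of terms of parity $i+1$. Choose $\ell\equiv i+1\pmod 2$ larger than every length that occurs.

Relation (R3) replaces an element of $V_m$ by an element of $V_{m+1}F$. For $m\geq1$ we have $V_m=\ker(1-\lambda)\oplus(1-\lambda)V_m$, and (R2) replaces an element of $((1-\lambda)V_m)F$ by an element of $V_{m+1}$. Apply these replacements in order of increasing length, and then apply (R1). This gives
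$$x=z+\sum_{0\le m<\ell}w_mF,\qquad z\in V_\ell,\quad w_m\in V_m,\tag{10}$$
where $z$ and all $w_m$ with $m\ge1$ are $\lambda$-invariant.

The endomorphism $F\mapsto F$, $G\mapsto F$ of $D$ kills $\kappa_i$, and hence kills $x$. On $\mathcal E(D)$ it is the projection onto the summand $V_0F$. Thus $w_0=0$.

*Step 2: infinitesimal conjugation.* Let
$$D'=D\oplus(D\otimes\mathcal H\otimes D)$$
be the square-zero extension by the free bimodule on a new, even copy of $\mathcal H$. Let $\xi$ be the element $1$ of this copy. As before, the weight filtration of $D'$ consists of the powers of its ideal of positive weight, and $\xi\in A(D')$.

Let $\iota:D\to D'$ be the inclusion. Define a second grading-preserving morphism by
$$\iota'(F)=F,\qquad\iota'(G)=(1+\xi)G(1-\xi)=G+\xi G-G\xi.$$
Conjugate idempotents have the same class, so $\iota'_*\kappa_0=\iota_*\kappa_0$. Also
$$\iota'(FG)=(1+F\xi F)\,FG\,(1-\xi),$$
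and both $\xi$ and $F\xi F$ are even with square zero. So in either degree $\eta(\iota'_*\kappa_i)=\eta(\iota_*\kappa_i)$. Hence $(\iota'-\iota)x=0$ in $\mathcal E(D')$.

Define a map $r$ on $\mathsf T_n(D\otimes\mathbf H\otimes D)$ by moving the left factor $D$ to the end, with its Koszul sign, and multiplying the two factors $D$. Let $r$ be zero on the summand coming from $D$. By (3), $r$ kills supercommutators. It thus induces
$$r:\mathcal E(D')\to\mathsf T_n(\mathbf H\otimes D)=\bigoplus_{m\ge1}(V_m\oplus V_mF),$$
with $r\big(v(\xi,\theta,\dots,\theta)\big)=v$. Length now counts the new letter as well. Neither multiplication nor $r$ decreases length. Put $\operatorname{Var}=r\circ(\iota'-\iota)$, so that $\operatorname{Var}(x)=0$.

*Step 3: computing the variation.* We claim that for $\lambda$-invariant $v\in V_m$ with $m\ge1$,
$$\operatorname{Var}(v)=m\,bv,\qquad\operatorname{Var}(vF)=2m(-1)^{m-1}v+(\text{terms of length}>m).\tag{11}$$
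In both cases $\iota'-\iota$ produces $m$ terms. Each replaces one argument $\theta$ by $\xi G-G\xi$.

For $v$, cyclicity makes each term equal to $v(\xi G-G\xi,\theta,\dots,\theta)$. Lemma 4 then gives the first formula.

For $vF$, work modulo length greater than $m$. Then $F$ anticommutes with the letters of $E$, and $\xi G-G\xi$ may be replaced by $\xi F-F\xi$. Moving an initial $\theta$ to the very end gives the sign $(-1)^m$. Moving it back past the final $F$ gives another $-1$. The product is the sign in $\lambda$. So each of the $m$ terms equals the value of $v$ on the word
$$(\xi F-F\xi)\,\theta\cdots\theta\,F.$$
The first summand contributes $(-1)^{m-1}v$, by moving $F$ past $m-1$ letters. The second contributes $-(-1)^mv$, by moving the initial $F$ to the end. This proves (11).

*Step 4: conclusion.* Suppose some $w_m$ in (10) is nonzero, and take the least such $m$. By (11), the $V_m$-component of $\operatorname{Var}(x)$ is $\pm2m\,w_m\neq0$, a contradiction. So $x=z$. Then $0=\operatorname{Var}(x)=\ell\,bz$, and $z$ is a cyclic cocycle. Theorem B is proved. ∎

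## 4. Computations

### 4.1 Proof of Theorem C(b)

Let $\mathcal H=U(L,R)$. The Lie–Rinehart complex $M\otimes_R\Lambda^\bullet_RL$ has boundary
$$\begin{aligned}\partial(m\otimes X_1\wedge\dots\wedge X_q)={}&\sum_i(-1)^{i-1}mX_i\otimes X_1\wedge\cdots\widehat{X_i}\cdots\wedge X_q\\&+\sum_{i<j}(-1)^{i+j}m\otimes[X_i,X_j]\wedge X_1\wedge\cdots\widehat{X_i}\cdots\widehat{X_j}\cdots\wedge X_q.\end{aligned}$$
Define
$$\alpha(m\otimes X_1\wedge\dots\wedge X_q)=\sum_\pi\operatorname{sgn}(\pi)\,m\otimes(1\otimes X_{\pi1}\otimes\dots\otimes X_{\pi q})\in N^q.$$
Then $\chi(\alpha z)$ is the cochain (1). In $N$ we have
$$b\alpha=0,\qquad\varepsilon_0\alpha=\alpha\partial,\qquad\mathsf B\alpha=q\,\alpha\partial\quad\text{in degree }q.\tag{12}$$
The first identity holds because the $X_j$ are primitive. For the second, use
$$m\otimes(X\otimes y)=mX\otimes(1\otimes y)-m\otimes(1\otimes Xy).$$
After antisymmetrization, the first term gives the first sum in $\partial$. In the second term, $X_iX_j$ and $X_jX_i$ occur with coefficients $(-1)^{i+j}$ and $-(-1)^{i+j}$ for $i<j$, which gives the second sum. The third identity follows because $\varepsilon_0\alpha z$ is $\lambda$-invariant. No projectivity has been used so far.

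Now let $L$ be projective. We use two results of Rinehart [Ri]; see [Ch] for superalgebras. The first is the PBW theorem $\operatorname{gr}\mathcal H=\operatorname{Sym}_RL$. The second is that $(\mathcal H\otimes_R\Lambda^\bullet L,\partial)$ is a projective resolution of $R$.

For an $\mathcal H$-module $X$, the map $h\otimes x\mapsto h_{(1)}\otimes h_{(2)}x$ identifies the module induced from the $R$-module $X$ with the diagonal module $\mathcal H\otimes X$. Indeed, it is the identity on the PBW associated graded. So the bar resolution is projective. By (12) with $M=\mathcal H$, the map $\alpha$ compares two projective resolutions. Therefore
$$\alpha:H_q(L,R;M)\xrightarrow{\ \cong\ }H_q(\mathcal H;M).\tag{13}$$

The case $n=0$ is the usual calculation [CM, KP], which we recall in our generality. The same identification turns $(N,b)$ into $M\otimes_R-$ applied to the reduced cobar complex of $\mathcal H$. The PBW filtration is $R$-split, exhaustive and bounded below. Its associated graded is the reduced cobar complex of $\operatorname{Sym}_RL$.

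Antisymmetrization from $\Lambda^\bullet L$ to this complex is a homotopy equivalence. Indeed, in polynomial degree $w$ it is obtained by applying $-\otimes_{\mathbb Q\Sigma_w}L^{\otimes w}$ to a map of complexes of $\mathbb Q\Sigma_w$-modules. That map is a homotopy equivalence by the classical Koszul calculation for vector spaces.

Thus $\alpha$ is a $b$-quasi-isomorphism, and (12) gives
$$HP^*_{(0)}=\bigoplus_{p\ge0}H_p(L,R;M).$$
The map from this group to $H_0(\mathcal H;M)$ in Lemma 1 is the projection onto $p=0$. Hence $HP^*(I_1)=\bigoplus_{p\ge1}H_p(L,R;M)$.

Suppose inductively that $\alpha$ identifies $HP^*(I_n)$ with $\bigoplus_{p\ge n}H_p(L,R;M)$. By (6), $\omega$ vanishes on the summands with $p>n$. On the summand $p=n$ it is $n$ times the isomorphism (13). So (5) gives
$$HP^*_{(n)}=\bigoplus_{p>n}H_p(L,R;M).$$
By Lemma 1 this is also $HP^*(I_{n+1})$, which completes the induction. The maps $HP^*_{(n)}\to HP^*_{(0)}$ are the evident inclusions. ∎

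### 4.2 Proof of Theorem C(c)

Let $\mathcal H=k\Gamma$. As above, the bar resolution is projective, and $(N,b)$ is $M$ tensored with the reduced cobar complex.

The reduced coproduct sends each basis element $\gamma-1$ of $\mathcal H^+$ to $(\gamma-1)\otimes(\gamma-1)$. It therefore has a counit, and the cobar complex is contractible in positive degrees. So $HP^0_{(0)}=N^0=M$ and $HP^1_{(0)}=0$. Lemma 1 gives
$$HP^0(I_1)=M\mathcal H^+,\qquad HP^1(I_1)=0.$$
By (5) and Lemma 1, it remains to show that $\omega=0$ for all $n\geq1$.

The complex $\Lambda^{\bullet+1}\mathcal H$, with contraction by $\varepsilon$ as differential, is a projective resolution of $k$ in characteristic zero. The exterior product
$$\pi:\mathcal H\otimes(\mathcal H^+)^{\otimes q}\to\Lambda^{q+1}\mathcal H$$
is a map of resolutions. Consequently $\pi:W_n\to\mathsf T(\Lambda^n\mathcal H^+)$ is injective on $H_n(\mathcal H;M)$. We have $\pi\lambda=\pi$. We also have $\pi b=0$, because every coface repeats a group element.

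Let $c=c_n+c_{n+2}+\cdots$ be a cocycle of $I_n$. In $N$ it is cohomologous to an element of $N^0$, so $c_n=by+\mathsf By'$ for some $y,y'$. Then $\pi c_n=(n+1)\pi\varepsilon_0y'$ is a boundary in the exterior complex. Its image in $\mathsf T(\Lambda^n\mathcal H^+)$ is therefore zero. By (6), $\pi\omega(c)$ is $n$ times that image. Hence $\omega(c)=0$. ∎

**Explicit cocycles for groups.** The map
$$(\gamma_0,\dots,\gamma_q)\mapsto\gamma_0\otimes(\gamma_1-\gamma_0)\otimes\dots\otimes(\gamma_q-\gamma_{q-1})$$
is a chain map from the homogeneous bar resolution to ours, by telescoping. A group cycle $\sum m\otimes(\gamma_0,\dots,\gamma_n)$ thus gives the cyclic $(n-1)$-cocycle
$$(a_1,\dots,a_n)\longmapsto\sum m\otimes(\gamma_1a_1-\gamma_0a_1)\cdots(\gamma_na_n-\gamma_{n-1}a_n)\in T_n(B,J).$$
By Theorem B and (5), its index pairing is nonzero whenever its homology class is nonzero. The pairing lifts to every higher level and becomes zero at level $n-1$. In particular, these invariants cannot be seen by everywhere defined traces.

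## 5. The critical degree and the index formula

### Proof of Theorem D(a)

Take $M=(J^p/[B,J^p])^*$, with the evaluation functional $T'_p(B,J)\to k$. For every $p$-chain $z$, the Leibniz rule and the vanishing of the coefficients on $[B,J^p]$ give $b\varphi_z=0$. By (4),
$$(1-\lambda)\varphi_z=b'\beta_z.$$
So $\beta_z=0$ implies that $\varphi_z$ is cyclic. Conversely, $\varphi_z$ vanishes when an argument other than the first is $1$. If it is cyclic, then $\beta_z=0$.

For a $(p+1)$-chain $w$, formulas (8) and (12) give
$$b\varphi_w=0,\qquad\mathsf B\varphi_w=(p+1)\varphi_{\partial w}.$$
Thus $\varphi_{\partial w}$ is cyclic, so $\beta_{\partial w}=0$ and $\beta$ descends to homology. The same formulas show that $\varphi_{\partial w}$ annihilates the kernel of $\mathsf B:HC_p(A/k)\to HH_{p+1}(A/k)$. As in [M], Connes' exact sequence identifies this kernel with $S(HC_{p+2}(A/k))$.

So (2) is well defined on $\ker\beta$. Outside $\ker\beta$, formula (1) does not vanish on the image of $1-\lambda$, and so depends on the choice of cyclic representative.

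Finally, here is an example with $\beta\ne0$. Take $p=1$, $k=R=\mathbb Q$, $L=\mathbb QX$ and
$$A=B=\mathbb Q[x],\qquad J=x(1-x)B,\qquad X=x(1-x)\frac d{dx},\qquad\tau(f)=\int_0^1\frac{f\,dx}{x(1-x)}.$$
Then $X(B)\subset J$. For $f\in J$ we have $\tau(Xf)=f(1)-f(0)=0$, so $z=\tau\otimes X$ is a cycle. But
$$\varphi_z(a_0,a_1)=\int_0^1a_0a_1'\,dx,\qquad\beta_z(x)=1.\qquad∎$$

This example contradicts Lemma 2 of [M]. The proof there evaluates $\partial z$ on elements of $J^{p-1}$, whereas the cycle condition gives vanishing only on $J^p$. If $z$ is the restriction of a cycle with coefficients in $(J^{p-1}/[B,J^{p-1}])^*$, then $\beta_z=0$ by (12). This covers the examples in [M] with $J=B$.

### Proof of Theorem D(b)

By Theorem B, such a lift would come from a class in $HP^*_{(n)}$. By Theorem B at level $0$, the image of that class in $HP^*_{(0)}$ would be $[z]$. By §4.1, the image of $HP^*_{(n)}$ is $\bigoplus_{q>n}H_q(L,R;M)$, which does not contain $[z]$. ∎

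### The index formula

Let $(\mathfrak H,F)$ be an even involutive $n$-summable Fredholm module over an algebra $A$, with $n\ge1$. Take $k=R=M=\mathbb C$, and let $L=\mathbb CX$ be abelian with $X$ odd. Then $\mathcal H=\mathbb C[X]/(X^2)$ acts on $B=\mathcal B(\mathfrak H)$ by $X=[F,\cdot\,]$.

Let $J$ be the Schatten ideal $\mathcal L^n$. Summability says that $A$ maps to $A(B,J)$, and the supertrace is a functional on $T_n(B,J)$.

By Theorem C(b), $HP^*_{(n)}$ has basis $X^{\wedge p}$ with $p>n$. For even $p$, the characteristic map sends $X^{\wedge p}$ to a nonzero multiple of
$$\operatorname{str}\big(a_0[F,a_1]\cdots[F,a_p]\big).$$
Up to normalization this is Connes' character, whose pairing with $K_0(A)$ is the Fredholm index [C2]. So the theory has the property required in [M].

In this example the critical degree $p=n$ is also allowed. The product $y=[F,a_1]\cdots[F,a_n]$ is of trace class and supercommutes with $F$. If $y$ is odd, then $\operatorname{str}y=0$. If $y$ is even, then $\operatorname{str}y=\operatorname{str}(FyF)=-\operatorname{str}y$. Hence $\beta=0$ on $\operatorname{str}\otimes X^{\wedge n}$, and Theorem D(a) applies.
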